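\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ub}{\bar{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

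\title{On the instability of\\ supercritically decaying steady flows\\ in two-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady Navier-Stokes flows at rest at infinity are studied outside an arbitrary planar obstacle. It is proven that a flow with finite Dirichlet integral and any algebraic decay can be linearly stable in $L^2$ only if it decays at least at the critical rate $|x|^{-1}$. No symmetry, smallness or asymptotic profile is assumed. For small boundary data, this rate is in turn shown to be exceptional. Hence for all small data outside a thin cusp around a subspace of codimension two, none of these steady flows is stable. For the supercritical Hamel solutions and for flows containing a jet, it is also shown that a generic $L^2$-perturbation has unbounded energy under the nonlinear evolution.
\end{abstract}

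\paragraph{MSC class} 35Q30, 35B35, 76D05, 76E09

\section{Introduction}

Let $B\subset\R^2$ be a bounded simply connected Lipschitz domain containing the origin, and let $\Omega=\R^2\setminus\bar B$. A viscous fluid filling $\Omega$ and driven by a time-independent boundary velocity $u^*$ obeys
\begin{equation}
\partial_tu+u\cdot\nabla u=\Delta u-\nabla p\,,\qquad\nabla\cdot u=0\,,\qquad u\big|_{\partial\Omega}=u^*\,,
\label{eq:ns}
\end{equation}
and its equilibria at rest at infinity solve
\begin{equation}
\Delta\ub-\nabla\bar p=\ub\cdot\nabla\ub\,,\qquad\nabla\cdot\ub=0\,,\qquad\ub\big|_{\partial\Omega}=u^*\,,\qquad\lim_{|x|\to\infty}\ub=0\,.
\label{eq:steady}
\end{equation}
In three dimensions, small data give a steady solution of order $|x|^{-1}$, which is stable under perturbations of finite energy \citep{Heywood,BM}. In the plane, the solvability of \eqref{eq:steady} for general small data is a classical open problem \citep[Chapter XII]{Galdi}, but it is natural to expect a stable steady state here too \citep[\S1]{Guillod}. We show that, in the energy norm, this expectation fails for most small boundary data.

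The rate $|x|^{-1}$ is left invariant by the scaling of the equations and is called critical. We say that $\ub$ is supercritical if $|x||\ub(x)|$ is unbounded at infinity. \citet{GY} and \citet{Yamazaki} proved the stability of small critical flows under symmetry assumptions. \citet{Guillod} proved by the energy method that the flux carrier $\ub_\Phi=\frac{\Phi}{2\pi}\frac{x}{|x|^2}$ attracts every $L^2$-perturbation if $|\Phi|<2\pi$, as do steady flows which differ from it by a small subcritical term. Small rotating flows, with or without suction, were treated for small perturbations by \citet{Maekawa} and \citet{Higaki19,Higaki23a}. All these flows are $O(|x|^{-1})$.

We are not aware of a general stability or instability result for supercritical flows. Explicit examples are the solutions of \citet{Hamel},
\begin{equation}
\ub=\ub_\Phi+\Bigl(\frac{\mu}{2\pi r}+A\gamma(r)\Bigr)e_\theta\,,\qquad
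\gamma(r)=\begin{cases}r^{1+\Phi/2\pi}\,,&-4\pi<\Phi<-2\pi\,,\\ r^{-1}\log r\,,&\Phi=-4\pi\,,\end{cases}
\label{eq:hamel}
\end{equation}
with $A\neq0$. More importantly, the formal and numerical analysis of \citet{GW} indicates that supercritical decay is the rule: a flow exerting a net force should decay like $|x|^{-1/3}$ inside a jet of width $|x|^{2/3}$.

Our main result is a converse to the stability theorems above: every supercritical flow with some algebraic decay is unstable. We also prove that critical decay imposes, to leading order, two linear conditions on small boundary data. Together these results exclude stable steady states for generic small data, without having to settle their existence or their shape. The smallness matters here, since critical decay does persist under perturbations of a fast rotation or of a strong suction \citep{HW,Higaki23b}.

Far from the obstacle, a supercritical flow has arbitrarily large local Reynolds numbers, so one would like to rescale it to an Euler flow and amplify perturbations there. There are two difficulties. First, almost nothing is known about the far field, which may concentrate in thin layers, so that the limit could be zero or very rough. We show in Lemma \ref{lem:caccioppoli} that stability itself prevents this, by testing the linearized equations on a localized Galilean boost. Second, the limit is only in $H^1_\loc$ away from the origin and may be singular there. We prove in Proposition \ref{prop:rigidity} that such a limit must vanish if it does not amplify short waves without bound.

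Several ingredients are borrowed. The amplification of short waves goes back to \citet{Orr}, and its geometric optics form to \citet{FV} and \citet{LH}. The role of the period of closed streamlines in instability was emphasized by \citet{Koch}. The semigroup argument in Lemma \ref{lem:caccioppoli} is that of \citet{KallmanRota}, and Lemma \ref{lem:band} is a form of the argument of Prandtl and \citet{Batchelor}. The use of the total head pressure is due to \citet{GilW}. Inviscid limits of steady flows and their level sets were exploited by \citet{KPR} and \citet{KR}.

\paragraph{Notations} We write $L^2_\sigma(\Omega)$ and $H^1_{0,\sigma}(\Omega)$ for the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support in $\Omega$, and extend their elements by zero to $\R^2$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, and $\|\cdot\|_E$ is the norm of $L^2(E)$. The Leray projections of $\Omega$ and $\R^2$ are $\PP_\Omega$ and $\PP$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The mean of $f$ on the circle $|x|=r$ is $\langle f\rangle_r$, and $\Phi$ is the outward flux of $\ub$ through large circles. We fix $R_0\ge2$ with $\bar B\subset B(0,R_0/2)$.

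\section{Main results}

We work with the following class of steady flows.

\begin{hyp}\label{hyp:main}
The field $\ub$ is a weak solution of \eqref{eq:steady} with $u^*\in H^{1/2}(\partial\Omega)$ and $\nabla\ub\in L^2(\Omega)$, and $\ub=O(|x|^{-\alpha})$ at infinity for some $\alpha>0$.
\end{hyp}

Such a field is smooth in $\Omega$ and belongs to $L^4+L^\infty$. The perturbation $v=u-\ub$ satisfies
\begin{equation}
\partial_tv+\cL v+\PP_\Omega(v\cdot\nabla v)=0\,,\qquad v(0)=v_0\,,\qquad\cL v=\PP_\Omega(-\Delta v+\ub\cdot\nabla v+v\cdot\nabla\ub)\,.
\label{eq:pert}
\end{equation}
The operator $\cL$ is defined by its bilinear form on $H^1_{0,\sigma}(\Omega)$, and $-\cL$ generates an analytic semigroup on $L^2_\sigma(\Omega)$. By the usual two-dimensional energy estimates, \eqref{eq:pert} has for each $v_0\in L^2_\sigma(\Omega)$ a unique global solution. For every $T$ it lies in $C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma})$ and depends continuously on $v_0$.

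\begin{defn}\label{def:stable}
The flow $\ub$ is \emph{stable} if $K=\sup_{t\ge0}\|\e^{-t\cL}\|_{L^2_\sigma\to L^2_\sigma}<\infty$, and \emph{unstable} otherwise.
\end{defn}

\begin{rem}
If $\ub$ is unstable, then by the Banach-Steinhaus theorem $\e^{-t\cL}v_0$ is unbounded for all $v_0$ in a dense $G_\delta$ subset of $L^2_\sigma(\Omega)$. Moreover, for every $N$ there are arbitrarily small $v_0$ whose nonlinear evolution satisfies $\sup_t\|v(t)\|>N\|v_0\|$. Indeed, the solution of \eqref{eq:pert} with data $\eps v_0$, divided by $\eps$, tends to $\e^{-t\cL}v_0$ as $\eps\to0$. The flows satisfying the energy hypothesis of \citet{Guillod} are stable with $K=1$.
\end{rem}

\begin{thm}\label{thm:critical}
If $\ub$ satisfies Hypothesis \ref{hyp:main} and is stable, then $\ub=O(|x|^{-1})$ at infinity.
\end{thm}

In particular, every flow of this class with nonzero net force, that is with nonzero momentum flux through large circles, is unstable.

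To state the consequence for small data, let $s$ minimize the Dirichlet integral among the solenoidal fields equal to $u^*$ on $\partial\Omega$. This field solves the Stokes equations and tends at infinity to a constant $c(u^*)\in\R^2$, which in general is not zero: this is the Stokes paradox. The map $c$ is linear and bounded, and it is onto because it fixes the constants. When $B$ is a disk, $c(u^*)$ is the mean of $u^*$.

\begin{thm}\label{thm:generic}
There exist $\eps_0,C_0>0$, depending only on $\Omega$, with the following property. If
\begin{equation}
0<\eps=\|u^*\|_{H^{1/2}(\partial\Omega)}<\eps_0\qquad\text{and}\qquad|c(u^*)|>C_0\,\eps^{3/2}|\log\eps|\,,
\label{eq:generic}
\end{equation}
then every solution of \eqref{eq:steady} satisfying Hypothesis \ref{hyp:main} is unstable.
\end{thm}

The set defined by \eqref{eq:generic} is open. It contains all small nonzero multiples of any $g$ with $c(g)\ne0$, that is, of any $g$ outside a subspace of codimension two.

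With some information on the far field, the instability takes a much stronger form.

\begin{thm}\label{thm:nonlinear}
Let $\ub$ satisfy Hypothesis \ref{hyp:main} and one of the following conditions:
\begin{enumerate}
\item[(a)] $\ub$ is supercritical and $|x||\nabla\ub(x)|\le C\sup_{|y|\ge|x|/2}|\ub(y)|$ for large $|x|$;
\item[(b)] there are $x_n\in\Omega$ and $R_n,M_n>0$, with $R_nM_n\to\infty$ and $\dist(x_n,\partial\Omega)/R_n\to\infty$, such that $M_n^{-1}\ub(x_n+R_n\,\cdot)$ converges in $L^2_\loc(\R^2)$ to a smooth nonconstant parallel shear flow.
\end{enumerate}
Then for all $v_0$ in a dense $G_\delta$ subset of $L^2_\sigma(\Omega)$, the solution of \eqref{eq:pert} satisfies
\[
\limsup_{t\to\infty}\|v(t)\|=\infty\,.
\]
\end{thm}

Condition (a) holds for the solutions \eqref{eq:hamel} with $A\ne0$. Condition (b) holds for any flow with the jet asymptotics proposed by \citet{GW}, by taking $x_n$ on the axis of the jet, $R_n=|x_n|^{2/3}$ and $M_n=|x_n|^{-1/3}$.

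\begin{rem}
The growth is produced far from the obstacle. We do not construct an unstable eigenvalue, and we do not exclude convergence on compact sets. We also leave open whether the nonlinear conclusion holds without (a) or (b), and whether Theorem \ref{thm:critical} extends to flows decaying more slowly than every power.
\end{rem}

\section{Conditions for critical decay}

This section contains two consequences of the bound $\ub=O(|x|^{-1})$. By scaling and interior regularity, this bound implies, for a suitable choice of the constant in the pressure,
\begin{equation}
|\nabla\ub|+|\bar p|=O(|x|^{-2})\,.
\label{eq:derivatives}
\end{equation}
For a solenoidal field $w$ we have $(w\cdot\nabla w)\cdot e_r=-r^{-1}w\wedge\partial_\theta w$. Wirtinger's inequality on each circle therefore gives the estimate of \citet{Russo},
\begin{equation}
\Bigl|\int_{|x|>\rho}(w\cdot\nabla w)\cdot\frac{x}{|x|^2}\Bigr|\le\int_{|x|>\rho}|\nabla w|^2\,.
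\label{eq:russo}
\end{equation}
We also need a published estimate for the mean velocity.

\begin{lem}[{\citealp[\S3]{GKR}}]\label{lem:GKR}
Let $w$ solve the steady Navier-Stokes equations, with finite Dirichlet integral, in $E=\{r_1\le|x|\le r_2\}$. Let $m=\max(|\langle w\rangle_{r_1}|,|\langle w\rangle_{r_2}|)$. Then, with a universal constant $C$,
\[
|\langle w\rangle_{r_1}-\langle w\rangle_{r_2}|\le C\Bigl(1+\frac1{r_1m}\Bigr)\|\nabla w\|_E\,.
\]
\end{lem}

In the next statement, it is essential that the constant in $O(|x|^{-1})$ is not assumed to be small.

\begin{prop}\label{prop:cusp}
There exist $\eps_0,C_0>0$, depending only on $\Omega$, such that the following holds. If $0<\eps=\|u^*\|_{H^{1/2}}<\eps_0$ and \eqref{eq:steady} has a weak solution $\ub=O(|x|^{-1})$, then $|c(u^*)|\le C_0\eps^{3/2}|\log\eps|$.
\end{prop}

\begin{proof}
The constants in this proof depend only on $\Omega$. Write $c=c(u^*)$. By the expansion of Stokes flows at infinity \citep[\S V.3]{Galdi}, we have $s=c+\ub_\Phi+s_1$, where $s_1$ has zero flux and
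\[
|c|+|\Phi|+\|s_1\|_{H^1(\Omega\cap B(0,R_0))}\le C\eps\,,\qquad|s_1|+|x||\nabla s_1|\le\frac{C\eps}{|x|}\quad\text{for }|x|\ge R_0\,.
\]
On the annulus $1/\eps<|x|<2/\eps$, normalize the stream function of $s_1$ to have mean zero and cut it off. This gives a solenoidal field $\tilde s_1$, equal to $s_1$ for $|x|\le1/\eps$ and to zero for $|x|\ge2/\eps$. It obeys the same bounds as $s_1$, and $\|\nabla(s_1-\tilde s_1)\|\le C\eps^2$. Set
\[
y=\|\nabla(\ub-s)\|\,,\qquad d=\eps+\|\nabla\ub\|\le C\eps+y\,,\qquad\varphi=\ub-c-\ub_\Phi-\tilde s_1\,.
\]
The field $\varphi$ is solenoidal, vanishes on $\partial\Omega$ and is bounded at infinity. We test \eqref{eq:steady} with it. By \eqref{eq:derivatives} there is no contribution from infinity, so
\[
(\nabla\ub,\nabla\varphi)=-(\ub\cdot\nabla\ub,\ub-c)+(\ub\cdot\nabla\ub,\ub_\Phi)+(\ub\cdot\nabla\ub,\tilde s_1)\,.
\]
The first term on the right is an integral over $\partial\Omega$ of a cubic expression in $u^*$ and $c$, hence is at most $C\eps^3$. In the two others, the region $|x|<R_0$ contributes at most $C\eps d^2$ by the embedding of $H^1$ in $L^4$. The rest of the second term is at most $C\eps d^2$ by \eqref{eq:russo}. The rest of the third is at most $C\eps|\log\eps|d^2$, by the Hardy inequality $\|\ub/(|x|\log|x|)\|_{\{|x|>R_0\}}\le Cd$.

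The minimality of $s$ gives $(\nabla s,\nabla(\ub-s))=0$. Therefore
\[
y^2=(\nabla\ub,\nabla\varphi)-(\nabla\ub,\nabla(s_1-\tilde s_1))\le C\eps|\log\eps|\,(\eps+y)^2\,,
\]
and for small $\eps$ we obtain $y\le C\eps^{3/2}|\log\eps|^{1/2}$.

Now take $\rho=\eps^{-2}$. Since $\ub-s$ vanishes on $\partial\Omega$, we have $|\langle\ub-s\rangle_\rho|\le Cy(\log\rho)^{1/2}$, so
\[
|\langle\ub\rangle_\rho-c|\le C\eps^{3/2}|\log\eps|\,.
\]
On the other hand, $\|\nabla\ub\|_{\{|x|>\rho\}}\le y+C\eps^3$. Lemma \ref{lem:GKR} with $r_1=\rho$ and $r_2\to\infty$ shows that either $|\langle\ub\rangle_\rho|\le1/\rho$ or $|\langle\ub\rangle_\rho|\le C(y+\eps^3)$. The bound on $c$ follows.
\end{proof}

Theorem \ref{thm:generic} is an immediate consequence of Theorem \ref{thm:critical} and Proposition \ref{prop:cusp}. Theorem \ref{thm:critical} also has the following corollary. For $\Phi=0$, it says that a counterexample with algebraic decay to the Liouville conjecture of \citet{Amick} would have to be unstable.

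\begin{cor}
Let $|\Phi|<2\pi$ and $u^*=\ub_\Phi|_{\partial\Omega}$. Then $\ub_\Phi$ is the only stable solution of \eqref{eq:steady} satisfying Hypothesis \ref{hyp:main}.
\end{cor}

\begin{proof}
The flow $\ub_\Phi$ is stable by \citet{Guillod}. Any stable solution $\ub$ is $O(|x|^{-1})$, so by \eqref{eq:derivatives} the equation for $w=\ub-\ub_\Phi$ can be tested with $w$. This gives $\|\nabla w\|^2=(w\cdot\nabla w,\ub_\Phi)\le\frac{|\Phi|}{2\pi}\|\nabla w\|^2$ by \eqref{eq:russo}, hence $w=0$.
\end{proof}

\section{Linearized system}

We draw two constraints from stability, one from long waves and one from short waves. The first is an inequality of Caccioppoli type whose constant does not grow with the Reynolds number. The idea is that a uniform perturbation $e_j$ displaces the flow, and so produces the secular term $-t\,\partial_j\ub$.

\begin{lem}\label{lem:caccioppoli}
Let $\ub$ be stable. Let $B(x_0,4r)\subset\Omega$ and $\cA=B(x_0,4r)\setminus B(x_0,r/2)$, and let $m\ge\max(1/r,\sup_\cA|\ub|)$. Then, with a universal constant $C$,
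\[
\|\nabla\ub\|^2_{B(x_0,r)}\le CK^2m\,\bigl(m+\|\nabla\ub\|_\cA\bigr)\,.
\]
\end{lem}

\begin{proof}
Let $j\in\{1,2\}$. Choose a smooth solenoidal field $f$, supported in $B(x_0,2r)$ and equal to $e_j$ on $B(x_0,r)$, with $|\nabla^kf|\le Cr^{-k}$ for $0\le k\le3$. Set
\[
h=f\cdot\nabla\ub-\ub\cdot\nabla f\,.
\]
This field is smooth, solenoidal and compactly supported, and it equals $\partial_j\ub$ on $B(x_0,r)$. We have
\[
\cL f=h+g\,,\qquad g=\PP_\Omega(2\ub\cdot\nabla f-\Delta f)\,,\qquad\|f\|\le Cr\,,\qquad\|g\|\le Cm\,.
\]
A direct computation gives $\ub\cdot\nabla h+h\cdot\nabla\ub=f\cdot\nabla(\ub\cdot\nabla\ub)-\ub\cdot\nabla(\ub\cdot\nabla f)$. Applying $f\cdot\nabla$ to \eqref{eq:steady}, we deduce
\begin{align*}
\Delta h-\ub\cdot\nabla h-h\cdot\nabla\ub={}&\nabla(f\cdot\nabla\bar p)-\sum_k\partial_k\bar p\,\nabla f_k+2\sum_k\partial_kf\cdot\nabla\partial_k\ub\\
&+\Delta f\cdot\nabla\ub-\Delta(\ub\cdot\nabla f)+\ub\cdot\nabla(\ub\cdot\nabla f)\,.
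\end{align*}
The first term is removed by $\PP_\Omega$. All the others contain a derivative of $f$, so they are supported in $\cA'=\{r\le|x-x_0|\le2r\}$.

The vorticity $\bar\omega$ solves $\Delta\bar\omega=\ub\cdot\nabla\bar\omega$. Testing with $\eta^2\bar\omega$, where $\eta$ is a cutoff supported in $\cA$ and equal to one near $\cA'$, gives
\[
\|\eta\nabla\bar\omega\|^2\le C(r^{-2}+m/r)\|\bar\omega\|_\cA^2\le Cm^2\|\bar\omega\|_\cA^2\,.
\]
By interior elliptic estimates, $\|\nabla^2\ub\|_{\cA'}\le Cm\|\nabla\ub\|_\cA$. Since $\nabla\bar p=\Delta\ub-\ub\cdot\nabla\ub$ and $1/r\le m$, we obtain
\[
\|\cL h\|\le C\,\frac mr\,\bigl(m+\|\nabla\ub\|_\cA\bigr)\,.
\]
Finally, for all $t>0$,
\[
f-\e^{-t\cL}f=\int_0^t\e^{-\tau\cL}(h+g)\,\rd\tau=th-\int_0^t(t-\tau)\,\e^{-\tau\cL}\cL h\,\rd\tau+\int_0^t\e^{-\tau\cL}g\,\rd\tau\,.
\]
As $K\ge1$, this yields $\|h\|\le K\bigl(2\|f\|/t+t\|\cL h\|+\|g\|\bigr)$. Optimizing in $t$ proves the lemma.
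\end{proof}

The second constraint concerns inviscid limits. Given $x_n\in\R^2$ and $R_n,M_n>0$, set
\begin{equation}
u_n(x)=\frac{\ub(x_n+R_nx)}{M_n}\,,\qquad\nu_n=\frac1{R_nM_n}\,.
\label{eq:rescale}
\end{equation}
The field $u_n$ is a steady flow with viscosity $\nu_n$. Assume that $\nu_n\to0$ and that $u_n\to U$ in $L^2_\loc(G)$, where $G$ is an open set each of whose compact subsets lies in the domain of $u_n$ for large $n$. Assume also that $U\in H^1_\loc(G)\cap L^\infty_\loc(G)$.

We write $\omega=\partial_1U_2-\partial_2U_1$ and $D_t=\partial_t+U\cdot\nabla$. A real function on $[0,T]\times G$ is called admissible if it is locally Lipschitz and its first derivatives in space and time belong to $L^\infty(0,T;H^1_\loc(G))$.

\begin{lem}\label{lem:wkb}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\ub$ is stable;
\item[(ii)] there are $v_*\in L^2_\sigma(\Omega)$ and $\delta,N>0$ such that the solution of \eqref{eq:pert} satisfies $\sup_t\|v(t)\|\le N$ whenever $\|v_0-v_*\|\le\delta$.
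\end{enumerate}
Then there exists $\Lambda\ge1$ such that
\begin{equation}
\|(a\nabla S)(0)\|\le\Lambda\|(a\nabla S)(T)\|+\Lambda\int_0^T\|(D_ta)\nabla S\|\,\rd t
\label{eq:wkb}
\end{equation}
for all $T>0$ and all admissible $a$ and $S$ such that $a$ has compact support in $[0,T]\times G$ and $D_tS=0$ near this support.
\end{lem}

\begin{proof}
Let $\varphi=\nabla^\perp\chi$, with $\chi$ smooth and compactly supported in $[0,T]\times G$, and let $E\varphi=\nabla\varphi+(\nabla\varphi)^T$. The rescaling
\[
\varphi_n(t,x)=R_n^{-1}\varphi\bigl(M_nt/R_n,(x-x_n)/R_n\bigr)
\]
preserves the $L^2$-norm. Let $v$ solve \eqref{eq:pert} with $\sup_t\|v(t)\|\le N$. Testing the equation with $\varphi_n$ gives
\[
|(v_0,\varphi_n(0))|\le N\|\varphi(T)\|+N\int_0^T\|\PP(\partial_t\varphi+\nu_n\Delta\varphi+E\varphi\,u_n)\|\,\rd t+N^2\nu_n\int_0^T\|\nabla\varphi\|_{L^\infty}\rd t\,.
\]
For solutions of the linearized equation, the same holds without the last term. We may assume $\varphi(0)\neq0$. In case (i) we take the linear solution with $v_0=\varphi_n(0)$. In case (ii) we add the inequalities for the two data $v_0=v_*\pm\delta\varphi_n(0)/\|\varphi(0)\|$. Letting $n\to\infty$, we get
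\begin{equation}
\|\varphi(0)\|\le\Lambda\|\varphi(T)\|+\Lambda\int_0^T\|\PP(\partial_t\varphi+E\varphi\,U)\|\,\rd t\,,
\label{eq:dual}
\end{equation}
with $\Lambda=K$ or $\Lambda=\max(1,N/\delta)$. Since $U$ is locally bounded, \eqref{eq:dual} extends by mollification to admissible $\chi$ with compact support. After doubling $\Lambda$, it extends to complex $\chi$ as well. For such $\chi$,
\[
\partial_t\varphi+E\varphi\,U=\nabla^\perp D_t\chi-\omega\nabla\chi+\nabla(U\cdot\varphi)\,.
\]
Take $\chi=k^{-1}a\,\e^{\ri kS}$ with $k\to\infty$. Up to errors of order $1/k$ in $L^2$, we have
\[
\nabla\chi=\ri a\,\e^{\ri kS}\nabla S\,,\qquad\nabla D_t\chi=\ri(D_ta)\,\e^{\ri kS}\nabla S\,,\qquad\omega\nabla\chi=\ri\omega a\,\e^{\ri kS}\nabla S\,.
\]
It remains to see that $\PP(\omega a\,\e^{\ri kS}\nabla S)\to0$ in $L^2$ for each $t$; dominated convergence then gives \eqref{eq:wkb}. Since $\nabla S$ is locally bounded, we may replace $\omega a$ by a smooth compactly supported function $b$, close to it in $L^2$. Then $\ri b\,\e^{\ri kS}\nabla S$ differs from a gradient by $k^{-1}\e^{\ri kS}\nabla b$, which tends to zero.
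\end{proof}

Where $U$ is of class $C^1$, we denote its flow by $X_t$.

\begin{cor}\label{cor:stretch}
Assume \eqref{eq:wkb}. If $U$ is of class $C^1\cap H^2$ near a trajectory $\{X_t(x):0\le t\le T\}\subset G$, then the operator norms of $\nabla X_T(x)$ and of its inverse are at most $\Lambda$.
\end{cor}

\begin{proof}
Extend $U$ from a neighborhood of the trajectory to a compactly supported field in $C^1\cap H^2$. Differentiating the equation of the flow twice and using Gronwall's lemma shows that $X_t$ is locally bounded in $C^1\cap H^2_\loc$. Hence $S=\xi\cdot X_{T-t}$ and $a=a_0\circ X_{-t}$ are admissible, for $\xi\in\R^2$ and $a_0$ smooth with small support around $x$. Near the trajectory, $D_tS=D_ta=0$ and the flow preserves areas. So \eqref{eq:wkb} reads $\|a_0(\nabla X_T)^T\xi\|\le\Lambda\|a_0\||\xi|$. Concentrating $a_0$ at $x$ gives the first bound. The second follows, because a $2\times2$ matrix of determinant one has the same norm as its inverse.
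\end{proof}

\section{Limiting Euler flows}

In this section $x_n=0$, $R_n\to\infty$, $\nu_n\to0$ and $G=\R^2\setminus\{0\}$. We assume that $u_n$ converges to $U$ weakly in $H^1_\loc(G)$ and that, for some $\beta\in(0,1)$,
\begin{equation}
|u_n(x)|\le\max\bigl(|x|^{-1},|x|^{-\beta}\bigr)\qquad\text{for }|x|\ge R_0/R_n\,.
\label{eq:majorant}
\end{equation}
Our goal is the following rigidity statement.

\begin{prop}\label{prop:rigidity}
If \eqref{eq:wkb} holds, then $U=0$.
\end{prop}

The flux of $u_n$ is $\nu_n\Phi$, so $u_n=\nabla^\perp\psi_n+\nu_n\ub_\Phi$ with $\psi_n$ single-valued. After adding constants, $\psi_n$ converges locally uniformly in $G$ to a locally Lipschitz function $\psi\in H^2_\loc(G)$ with $U=\nabla^\perp\psi$. We first show that $U$ is regular near its closed streamlines.

\begin{lem}\label{lem:band}
Let $\Gamma$ be a compact connected component of a level set of $\psi$. Then $U$ is of class $H^2$, hence continuous, near $\Gamma$. If $U$ does not vanish on $\Gamma$, then $\Gamma$ is a closed curve and $U$ is of class $C^1$ near $\Gamma$.
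\end{lem}

\begin{proof}
Let $c$ be the value of $\psi$ on $\Gamma$. Being a compact component of a closed set, $\Gamma$ has an open neighborhood $W\Subset G$ whose boundary does not meet $\{\psi=c\}$. Say $|\psi-c|\ge2\delta>0$ on $\partial W$. Let $g$ be smooth, supported in $(c-\delta,c+\delta)$ and equal to one near $c$. For large $n$, the function $\eta_n=g(\psi_n)$ has compact support in $W$ and equals one on a fixed neighborhood of $\Gamma$. The vorticity $\omega_n$ of $u_n$ satisfies
\begin{equation}
\nabla^\perp\psi_n\cdot\nabla\omega_n=\nu_n\bigl(\Delta\omega_n-\ub_\Phi\cdot\nabla\omega_n\bigr)\,.
\label{eq:vorticity}
\end{equation}
Multiply by $\eta_n^2\omega_n$ and integrate over $W$. The left side vanishes, because $\eta_n$ is a function of $\psi_n$. After dividing by $\nu_n$ and using \eqref{eq:majorant}, we get $\|\eta_n\nabla\omega_n\|_W\le C\|\omega_n\|_W\le C$. Hence $\omega\in H^1$ and $U\in H^2$ near $\Gamma$, and \eqref{eq:vorticity} gives $U\cdot\nabla\omega=0$ there.

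If $U\ne0$ on $\Gamma$, then $\psi$ can be used as one of two $C^1$ coordinates near each point of $\Gamma$, and $\Gamma$ is a closed curve. In these coordinates, $\omega=F(\psi)$ with $F\in H^1\subset C^{1/2}$. Schauder estimates for $\Delta\psi=\omega$ then give $U\in C^{1,1/2}$.
\end{proof}

We use the Morse-Sard theorem of \citet{BKK}, see also \citet[\S2]{KPR}, in the following form. If $\psi\in W^{2,1}_\loc(G)$, then for almost every $c$ the set $\{\psi=c\}$ is a one-dimensional $C^1$ submanifold of $G$, the function $\psi$ is differentiable at each of its points, and $\nabla\psi$ is continuous and nonzero on it. We call such values regular. A component of a regular level set is either a closed curve or a curve each of whose ends tends to the origin or to infinity. We orient it by $U$.

\begin{lem}\label{lem:closed}
If \eqref{eq:wkb} holds, then for almost every $c$ all components of $\{\psi=c\}$ are closed curves.
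\end{lem}

\begin{proof}
We first show that the fluid cannot slow down much along a streamline. Let
\[
N_c(a)^2=\int_{\{\psi=c\}}a^2|U|\,\rd\ell\,,
\]
so that $\|a\,g(\psi)\nabla\psi\|^2=\int g(c)^2N_c(a)^2\,\rd c$ by the coarea formula. Apply \eqref{eq:wkb} with $S=\psi$ and amplitude $a\,g(\psi)$, where $a$ and $g$ are smooth. Use the Cauchy-Schwarz inequality in time and let $g^2$ concentrate at a point. By Lebesgue's differentiation theorem, for almost every $c$,
\begin{equation}
N_c(a(0))\le\Lambda N_c(a(T))+\Lambda\Bigl(T\int_0^TN_c(D_ta)^2\,\rd t\Bigr)^{1/2}.
\label{eq:curve}
\end{equation}
By using a countable dense family, we see that for almost every regular $c$ this holds for all rational $T$ and all $a\in C^1$ with compact support in $[0,T]\times G$. Fix such a $c$.

Let $\gamma$ be a component of $\{\psi=c\}$ which is not closed, parametrized by $\dot\gamma=U(\gamma)$. Choose $a$ such that $a(t,\gamma(\tau))=a_0(\tau-t)$ and $a=0$ on the other components. Then $D_ta=0$ on the level set, and $N_c(a(t))^2=\int a_0(\tau-t)^2|U(\gamma(\tau))|^2\rd\tau$. Concentrating $a_0$ in \eqref{eq:curve}, we obtain
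\begin{equation}
|U(\gamma(\tau))|\le\Lambda|U(\gamma(\tau'))|\qquad\text{for }\tau\le\tau'\,.
\label{eq:speed}
\end{equation}

Since $U$ tends to zero at infinity by \eqref{eq:majorant}, the forward end of $\gamma$ must be at the origin. Now choose a circle centered at the origin and transversal to $\{\psi=c\}$. The zeros of $\psi-c$ on this circle are simple, so the level set crosses it inward and outward equally often. A component coming from infinity would contribute one more inward than outward crossing, and no component can compensate for it. So the backward end of $\gamma$ is at the origin too.

For $j\ge1$, let $E_j$ be the set of values $c$ as above for which such a curve reaches the circle $|x|=1/j$. By \eqref{eq:majorant} and \eqref{eq:speed}, $|U|\le\Lambda j$ on the arc from the origin to that circle. For small $\rho$, this arc crosses the annulus $\rho<|x|<2\rho$. The coarea formula therefore bounds the outer measure of $E_j$ by
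\[
\frac1\rho\int_{\{\rho<|x|<2\rho,\ |U|\le\Lambda j\}}|U|\le3\pi\Lambda j\rho\,.
\]
Letting $\rho\to0$ shows that each $E_j$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Let $\cO\subset G$ be the union of the periodic orbits on which $U\ne0$ and near which $U$ is of class $C^1\cap H^2$. Orbits close to such an orbit are periodic, because $\psi$ is conserved. So $\cO$ is open, and each of its components is an annulus foliated by nested periodic orbits, across which $\psi$ is strictly monotone. By Lemmas \ref{lem:band} and \ref{lem:closed} and the coarea formula,
\begin{equation}
U=0\quad\text{almost everywhere outside }\cO\,.
\label{eq:outside}
\end{equation}
We must show that $\cO$ is empty.

\emph{Step 1: the period is constant on each component.} By Corollary \ref{cor:stretch}, $|\nabla X_t|\le\Lambda$ on $\cO$ for all $t\in\R$. Since $\nabla X_t\,U=U\circ X_t$, the speed varies at most by the factor $\Lambda$ along an orbit. Let $P(x)$ be the period, which is a $C^1$ function on $\cO$. Differentiating $X_{kP(x)}(x)=x$ gives $\nabla X_{kP}+k\,U\otimes\nabla P=I$ for all integers $k$. Hence $\nabla P=0$.

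Fix a component $A$ of $\cO$ and an orbit $\Gamma_0\subset A$. Let $A_+$ be the part of $A$ outside $\Gamma_0$, and let $\hat A\subset\R^2$ be the union of the interiors of the orbits of $A$. The orbits of $A_+$ surround $\Gamma_0$ and have a common period, while $|U|\le1$ for $|x|\ge1$. So $\hat A$ is a bounded simply connected domain. The lengths of these orbits are bounded from below, so there is $\sigma>0$ with
\[
|U|\ge\sigma\quad\text{on }A_+\,.
\]
On $\partial\hat A\setminus\{0\}$, the function $\psi$ takes a constant value $c$. Changing the sign of $\psi$ if necessary, we may assume in the next two steps that $\psi>c$ on $A_+$.

\emph{Step 2: the boundary $\partial\hat A$ is flat away from the origin.} Let $y$ range over a compact subset of $\partial\hat A\setminus\{0\}$. All that follows is uniform in $y$ as $r\to0$. By the Poincar\'e and Sobolev inequalities, there is $b=b(y,r)\in\R^2$ such that
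\[
|\psi(x)-c-b\cdot(x-y)|\le Cr\|\nabla^2\psi\|_{B(y,r)}=o(r)\qquad\text{on }B(y,r)\,.
\]
Start from a point of $A_+$ close to $y$ and follow the gradient of $\psi$ over a length $r/2$. The path stays in $A_+$ and ends at a point $z\in B(y,r)$ with $\psi(z)-c\ge\sigma r/2$. Hence $|b|\ge\sigma/3$ for small $r$. Consider the two caps
\[
H_\pm=\{x\in B(y,r):\ \pm\,b\cdot(x-y)>\sigma r/30\}\,.
\]
They are separated by a slab of half-width at most $r/10$ whose middle line passes through $y$. The cap $H_+$ is connected, contains $z$, and does not meet $\partial\hat A$ because $\psi>c$ on it. On $H_-$ we have $\psi<c$, whereas $\psi>c$ on $\hat A\cap B(y,r)\subset A_+$. Thus
\begin{equation}
\psi\ne c\ \text{ on }H_\pm\,,\qquad H_+\subset\hat A\,,\qquad H_-\cap\hat A=\emptyset\,.
\label{eq:flat}
\end{equation}

\emph{Step 3: the origin belongs to $\partial\hat A$.} Suppose it does not. We claim that no other point of $\{\psi=c\}$ is close to $\partial\hat A$. Let $z$ be such a point, let $y$ be a nearest point of $\partial\hat A$, and let $r=2|z-y|$ be small. By \eqref{eq:flat}, $z$ lies in the slab. So the points $z\pm rb/(4|b|)$ lie in $H_\pm$, and the segment joining them meets $\partial\hat A$. Then $\dist(z,\partial\hat A)\le r/4$, which is absurd.

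Since $\partial\hat A$ is connected, it is therefore a compact component of $\{\psi=c\}$. By Lemma \ref{lem:band}, $U$ is continuous near it, so $|U|\ge\sigma$ on it. The same lemma now gives $\partial\hat A\subset\cO$. This contradicts the fact that $A$ is a component of $\cO$.

\emph{Step 4: $\cO$ has finitely many components.} For small $r$, choose $z\in A_+$ with $\dist(z,\partial\hat A)=r$, so that $B(z,r)\subset A_+$. This ball contains points arbitrarily close to $\partial\hat A$. Their orbits eventually surround any given point of $\hat A$, but by Step 3 they never surround the origin. Hence one of them, the orbit of $z'$ say, enters $B(0,r)$ at some time $t$. The map $X_t$ is $\Lambda$-Lipschitz on $B(z,r)$ and preserves areas. So $X_t(B(z,r))$ is a subset of $A\cap B(0,(2\Lambda+1)r)$ of area $\pi r^2$. This holds for every component and all small $r$, so there are at most $(2\Lambda+1)^2$ components.

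\emph{Step 5: conclusion.} If $\cO$ is not empty, it is bounded by Steps 1 and 4. Let $y$ be a point of its closure with maximal $|y|$. Then $y\in\partial\hat A\setminus\{0\}$ for some component $A$. By \eqref{eq:outside}, $\psi=\psi(y)$ on $\{|x|\ge|y|\}$, and this set covers at least half of each ball $B(y,r)$. This is incompatible with \eqref{eq:flat}. Hence $\cO=\emptyset$ and $U=0$.
\end{proof}

\section{Instability}

It remains to produce a nonzero limit from a supercritical flow. We begin with the choice of scales, which does not use stability.

\begin{lem}\label{lem:scales}
Let $\ub$ satisfy Hypothesis \ref{hyp:main} and be supercritical, and let $\beta=\frac12\min(\alpha,1)$. Then there are $R_n\to\infty$ and $M_n>0$ such that the rescalings \eqref{eq:rescale} with $x_n=0$ satisfy $\nu_n\to0$, the bound \eqref{eq:majorant}, and $\max_{|x|=1}|u_n|=1$.
\end{lem}

\begin{proof}
Let $w_n(r)=\min(r,n^{1-\beta}r^\beta)$. The function $w_n(|x|)|\ub(x)|$ tends to zero at infinity, so its maximum over $|x|\ge R_0$ is attained at some point $y_n$. Set $R_n=|y_n|$ and $M_n=|\ub(y_n)|$. Then
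\[
R_nM_n\ge\sup_{R_0\le|x|\le n}|x||\ub(x)|\longrightarrow\infty\,,
\]
and $R_n\to\infty$ because $M_n$ is bounded. Moreover $|u_n(x)|\le w_n(R_n)/w_n(R_n|x|)$. This implies \eqref{eq:majorant}, since $w_n(r)/r$ is nonincreasing and $w_n(r)/r^\beta$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Suppose that $\ub$ is stable and supercritical, and let $u_n$ be given by Lemma \ref{lem:scales}. The constants below may depend on $K$ but not on $n$.

\emph{Step 1: $u_n$ is bounded in $H^1_\loc(G)$.} Let $m_n(x)=M_n\max(1,R_n/|x|)$, so that $|\ub|\le m_n$ for $|x|\ge R_0$. Define
\[
Q_n=\sup_{|x|\ge2R_0}\frac{\|\nabla\ub\|_{B(x,|x|/10)}}{m_n(x)}\,,
\]
which is finite because $\nabla\ub\in L^2(\Omega)$. For $|x|\le10R_0$, the quotient is at most $10R_0\nu_n\|\nabla\ub\|$, which is less than one for large $n$.

For $|x|\ge10R_0$, we apply Lemma \ref{lem:caccioppoli} with $x_0=x$, $r=|x|/10$ and $m=10\,m_n(x)$. This is allowed as soon as $\nu_n\le1$. The annulus $\cA$ is covered by a bounded number of balls $B(y,|y|/10)$ with $|y|\ge2R_0$ and $m_n(y)\le2m_n(x)$. We obtain $Q_n^2\le C(1+Q_n)$, so $Q_n$ is bounded, which proves the claim.

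Along a subsequence, $u_n$ converges to some $U$ weakly in $H^1_\loc(G)$ and strongly in $L^2_\loc(G)$, and $|\nabla u_n|^2$ converges weakly to a Radon measure $\lambda$ on $G$. By Lemma \ref{lem:wkb} and Proposition \ref{prop:rigidity}, $U=0$. We will show that $u_n\to0$ locally uniformly, which contradicts $\max_{|x|=1}|u_n|=1$.

\emph{Step 2: only atoms of $\lambda$ can prevent uniform convergence.} Let $B(y,2r)\Subset G$ and $d_n=\|\nabla u_n\|^2_{B(y,2r)}$. The pressure $p_n$ of $u_n$ solves $\Delta p_n=2\det\nabla u_n$. By the inequality of \citet{Wente}, see also \citet{BC}, the solution $q_n\in H^1_0(B(y,2r))$ of the same equation satisfies $|q_n|\le Cd_n$ with a universal constant.

The function $p_n-q_n$ is harmonic, and $\nabla p_n=\nu_n\Delta u_n-\nabla\cdot(u_n\otimes u_n)$ is a sum of derivatives of fields tending to zero in $L^1_\loc$. The mean value property, with a smooth radial kernel of radius $r$, thus gives $|\nabla(p_n-q_n)|\le Cd_n/r+o(1)$ on $B(y,r)$. So the oscillation of $p_n$ on $B(y,r)$ is at most $Cd_n+o(1)$.

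Since $u_n\to0$ in $L^2_\loc$, we can choose a circle centered at $y$, with radius in $(r/2,r)$, on which $|u_n|^2\le Cd_n+o(1)$. The total head pressure $H_n=p_n+\frac12|u_n|^2$ satisfies $\nu_n\Delta H_n-u_n\cdot\nabla H_n=\nu_n\omega_n^2\ge0$, so it obeys the maximum principle inside this circle. Therefore $|u_n|^2\le Cd_n+o(1)$ on $B(y,r/2)$. Covering a compact set $E\subset G$ by small balls, we conclude that
\begin{equation}
\limsup_{n\to\infty}\,\sup_E|u_n|^2\le C\sup_{y\in E}\lambda(\{y\})\,.
\label{eq:atoms}
\end{equation}

\emph{Step 3: $\lambda$ has no atoms.} Let $y\in G$ and $r<|y|/8$, and let $\cA_r=\{r/2\le|x-y|\le4r\}$. In the rescaled variables, Lemma \ref{lem:caccioppoli} reads
\[
\|\nabla u_n\|^2_{B(y,r)}\le Cm\bigl(m+\|\nabla u_n\|_{\cA_r}\bigr)\,,\qquad m=\max\Bigl(\frac{\nu_n}r,\ \sup_{\cA_r}|u_n|\Bigr).
\]
Letting $n\to\infty$ and using \eqref{eq:atoms} with $E=\cA_r$, we get $\lambda(\{y\})\le C\lambda(\cA_r)$. The right side tends to zero with $r$, because $\cA_r$ is contained in a punctured ball of radius $4r$. So $\lambda$ has no atoms, and \eqref{eq:atoms} shows that $u_n\to0$ locally uniformly. This is the desired contradiction.
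\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
By continuous dependence, the set of $v_0$ whose solution satisfies $\sup_t\|v(t)\|\le N$ is closed for each $N$. By Baire's theorem, it suffices to show that none of these sets has an interior point. Suppose that one has. Then assumption (ii) of Lemma \ref{lem:wkb} holds.

In case (a), the rescalings of Lemma \ref{lem:scales} are locally uniformly Lipschitz in $\R^2\setminus\{0\}$. A subsequence therefore converges locally uniformly, and weakly in $H^1_\loc$, to a field $U$ with $\max_{|x|=1}|U|=1$. This contradicts Lemma \ref{lem:wkb} and Proposition \ref{prop:rigidity}.

In case (b), Lemma \ref{lem:wkb} applies with $G=\R^2$ and, in suitable coordinates, $U=W(x_2)e_1$ with $W'\not\equiv0$. The flow of $U$ is $X_t(x)=x+tW(x_2)e_1$, whose gradient is unbounded as $t\to\infty$. This contradicts Corollary \ref{cor:stretch}.
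\end{proof}

\end{document}
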